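\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bo}{\boldsymbol{\omega}}

\title{Sublinear hitting sets for string graphs and for graphs with a forbidden induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bollob\'as, Erd\H{o}s and Tuza conjectured that if an $n$-vertex graph has linear independence number, then some $o(n)$ vertices meet all of its maximum independent sets. We prove this conjecture for the following classes of graphs.
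\begin{enumerate}
\item Every class that excludes a fixed graph as an induced minor. This settles the conjectures of Cheng, Huang, Rong and Xu on sublinear hitting sets in string graphs and in interval filament graphs.
\item Every class that excludes a fixed forest as an induced subgraph.
\item Every class of subquadratic neighborhood complexity, and every class of bounded Littlestone dimension. The latter answers a question of the same authors.
\end{enumerate}
In each case the set we find meets every \emph{maximal} independent set of linear size, so a second conjecture of Bollob\'as, Erd\H{o}s and Tuza also holds in these classes.

\medskip
\noindent{\it Key words and phrases\/}: Bollob\'as-Erd\H{o}s-Tuza conjecture, hitting set, string graphs, induced minors

\smallskip
\noindent{\it AMS subject classifications\/}: 05C69, 05C62, 05C83
\end{abstract}

\section{Introduction}
\subsection{Overview}
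An independent set of a graph $G$ is \emph{maximal} if no larger independent set contains it, and \emph{maximum} if its size equals the independence number $\alpha(G)$. Write $h(G)$ for the least number of vertices needed to meet all maximum independent sets. The following problem of Bollob\'as, Erd\H{o}s and Tuza~\cite{CG,Erdos} is studied in two forms, see~\cite{Alon,CH}.

\begin{conj}\label{conj:BET}
Fix $c>0$ and let $G$ be an $n$-vertex graph.
\begin{enumerate}[\textup{(\arabic*)}]
\item If $\alpha(G)\ge cn$, then $h(G)=o(n)$.
\item If all maximal independent sets of $G$ have size at least $cn$, then some set of $o(n)$ vertices meets all of them.
\end{enumerate}
\end{conj}

A lemma of Hajnal~\cite{Hajnal} gives $h(G)=1$ when $\alpha(G)>n/2$. Alon~\cite{Alon} proved part (1) for regular graphs when $c>1/4$, and found graphs with $\alpha(G)>n/4$ and $h(G)>\sqrt n/2$. Bai, Chang and Yan~\cite{BCY} recently reduced part (1) to dense regular graphs.

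Much of the work has concerned hereditary classes. Hajebi, Li and Spirkl~\cite{HLS} bounded $h(G)$ in terms of the clique number for graphs with no induced $P_5$, and Ai, Liu, Xu and Zhou~\cite{ALXZ} did so for graphs with no large induced matching. Cheng, Huang, Rong and Xu~\cite{CHRX} proved part (1) for even-hole-free graphs, disk graphs, circle graphs and several related classes. Cheng and Xu~\cite{CX} proved it for graphs with no induced $K_{s,t}$. Part (2) was verified by Cooper and Hollars~\cite{CH} for cographs and split graphs.

A \emph{string graph} is an intersection graph of curves in the plane. Most of the geometric graphs treated in~\cite{CHRX} are string graphs, which led the authors of that paper to the following conjecture.

\begin{conj}[{\cite[Conjecture 3(1)]{CHRX}}]\label{conj:string}
Every $n$-vertex string graph $G$ with $\alpha(G)=\Omega(n)$ satisfies $h(G)=o(n)$.
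\end{conj}

They posed the special case of interval filament graphs separately~\cite[Conjecture 4]{CHRX}.

\subsection{Our contributions}
A graph $H$ is an \emph{induced minor} of $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. Our main result proves Conjecture~\ref{conj:BET} for every proper class that is closed under these two operations.

\begin{theorem}\label{thm:minor}
For every graph $H$ and every $\eps>0$ there are $\sigma>0$ and $n_0$ such that the following holds. Let $G$ be a graph on $n\ge n_0$ vertices that does not contain $H$ as an induced minor. Then there is $T\subseteq V(G)$ with $|T|\le\eps n$ such that
\[
|T\cap I|\ge\sigma n\quad\text{for every maximal independent set $I$ with $|I|\ge\eps n$.}
\]
It is enough to assume that no bipartite induced subgraph of $G$ contains $H$ as an induced minor.
\end{theorem}

Let $\tau_c(G)$ be the least number of vertices needed to meet all maximal independent sets of size at least $cn$. The bound $\tau_c(G)=o(n)$ implies both parts of Conjecture~\ref{conj:BET}. String graphs are closed under induced minors, and the $1$-subdivision of $K_5$ is not a string graph~\cite{Sinden,Lee}. We therefore obtain Conjecture~\ref{conj:string}, together with its special case for interval filament graphs.

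\begin{cor}
For fixed $c>0$, every $n$-vertex string graph $G$ has $\tau_c(G)=o(n)$. In particular, $h(G)=o(n)$ if $\alpha(G)\ge cn$.
\end{cor}

Theorem~\ref{thm:minor} also applies to curves on any fixed compact surface, and to intersection graphs of connected subgraphs of $K_t$-minor-free graphs, which exclude the $1$-subdivision of $K_t$ as an induced minor~\cite{Lee}. Its last sentence covers even-hole-free graphs, whose bipartite induced subgraphs are forests. It does not recover the explicit rates obtained in~\cite{CHRX} for the smaller classes.

The same method handles a forbidden induced forest.

\begin{theorem}\label{thm:forest}
For every forest $F$ and every $\eps>0$ there are $\sigma>0$ and $n_0$ such that the conclusion of Theorem~\ref{thm:minor} holds for every graph on $n\ge n_0$ vertices with no induced copy of $F$.
\end{theorem}

We next consider restrictions on the set system $\{N(v):v\in V(G)\}$. It was conjectured in~\cite{CHRX} that bounded VC-dimension suffices for Conjecture~\ref{conj:BET}(1), and this was proved there for VC-dimension one. An \emph{$r$-crossing} consists of distinct vertices $x_1,\dots,x_r,y_1,\dots,y_r$ such that, for all $i,j\in[r]$, some vertex is adjacent to $x_i$ and $y_j$ and to none of the other $2r-2$.

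\begin{theorem}\label{thm:crossing}
For fixed $r\ge2$ and $c>0$, every $n$-vertex graph $G$ with no $r$-crossing has $\tau_c(G)=o(n)$.
\end{theorem}

On an $r$-crossing the neighborhoods have at least $r^2$ different traces. So the theorem applies whenever the number of traces on any $m$ vertices is $o(m^2)$. One example is any class of bounded twin-width~\cite{Prz}.

Finally, the authors of~\cite{CHRX} asked about graphs of bounded Littlestone dimension, and reported a proof for dimension at most two. Here a short separate argument saves a power of $n$.

\begin{theorem}\label{thm:LS}
Let $G$ be an $n$-vertex graph of Littlestone dimension at most $d$, let $0<c\le1$, and suppose that $n\ge(4/c^2)^{2^d}$. Then $\tau_c(G)\le\frac4c\,n^{1-2^{-d}}$.
\end{theorem}

No such saving is possible in Theorems~\ref{thm:minor} and~\ref{thm:forest}.

\begin{prop}\label{prop:lower}
There are arbitrarily large interval graphs $G$ with no induced $P_4$ such that $\tau_{1/8}(G)\ge\frac{n}{16\log n}$, where $n=|V(G)|$.
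\end{prop}

The main argument runs as follows. Suppose that there is no small hitting set. We first find a set $A$ of linear size in which every vertex has, for each of many degree scales, a neighbor whose degree into $A$ is at most that scale. These neighbors can be made to avoid any small prescribed collection of vertices and edges. We use this freedom, together with Ramsey's theorem, to choose $A$ at random so that the same vertices serve as neighbors on all scales. A vertex that serves on a low scale for one sample of $A$ then has many neighbors in the intersection of several other samples. We build the forbidden structure from such vertices.

\medskip
{\bf\noindent Structure of this paper.} Section~\ref{sec:warm} contains the proofs of Theorem~\ref{thm:LS} and Proposition~\ref{prop:lower}. Section~\ref{sec:frame} develops a framework valid in all graphs and derives Theorem~\ref{thm:crossing}. Theorems~\ref{thm:minor} and~\ref{thm:forest} are proved in Section~\ref{sec:main}. Section~\ref{sec:end} lists some remaining problems.

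\medskip
{\bf\noindent Notations.} We always write $n=|V(G)|$. The neighborhood of a vertex $v$ is $N(v)$, and $N(R)=\bigcup_{v\in R}N(v)$. The \emph{$1$-subdivision} of a graph is obtained by subdividing every edge once. For sets of integers, $P<P'$ means that $\max P<\min P'$. A \emph{$p$-random subset} contains each element independently with probability $p$. The symbol $\log$ denotes the binary logarithm, and we assume $0<\eps<1$ throughout.

\section{Warm-ups}\label{sec:warm}
\subsection{Bounded Littlestone dimension: Proof of Theorem~\ref{thm:LS}}
For a nonempty set $P\subseteq V(G)$, let $\dim P\ge0$ be the Littlestone dimension of $\{N(v):v\in P\}$. We need only one property, which is immediate from the definition by shattered trees: if $P\cap N(u)$ and $P\setminus N(u)$ are both nonempty, then one of them has smaller dimension than $P$. The splitting procedure below follows the construction of good sets by Malliaris and Shelah~\cite{MS}.

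Put $\gamma=\frac2c n^{-2^{-d}}\le\frac c2$ and $\delta(P)=\gamma|P|/n$. Call $P$ \emph{uniform} if, for every vertex $u$, one of $P\cap N(u)$ and $P\setminus N(u)$ has size at most $\delta(P)|P|$. A set $P$ that is not uniform has a subset $P'$ with $\dim P'<\dim P$ and $\delta(P')>\delta(P)^2$. Hence every set of size at least $cn/2$ has a uniform subset $P$ with $\delta(P)\ge(\gamma c/2)^{2^d}=1/n$, that is, with $\gamma|P|\ge1$. Removing such subsets one at a time, we partition all but fewer than $cn/2$ vertices into uniform parts $P$ with $\gamma|P|\ge1$.

Call $u$ \emph{light for $P$} if $|N(u)\cap P|\le\delta(P)|P|$. By averaging, each part $P$ has a vertex $v_P$ with at most $\delta(P)n=\gamma|P|$ neighbors that are light for $P$. Let $T$ consist of all the vertices $v_P$ and these neighbors. Then $|T|\le2\gamma n$.

Let $I$ be a maximal independent set of size at least $cn$. Some part $P$ satisfies $|I\cap P|>c|P|/2\ge\delta(P)|P|$. If $v_P\notin I$, then $v_P$ has a neighbor $u\in I$. Since $I\cap P\subseteq P\setminus N(u)$ and $P$ is uniform, $u$ is light for $P$. In either case $I$ meets $T$.\qed

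\subsection{A lower bound: Proof of Proposition~\ref{prop:lower}}
Let $N=2^\ell$ with $\ell\ge1$. For $0\le k\le\ell$, take $\lceil2^k/\ell\rceil$ copies of every dyadic subinterval of $[N]$ of length $2^k$, and let $G$ be the intersection graph. Then $N\le n\le4N$. Any two of the intervals are disjoint or nested, so $G$ has no induced $P_4$.

Let $|T|\le N/(4\ell)$, and call an interval \emph{dead} if all its copies lie in $T$. The dead intervals have total length at most $\ell|T|\le N/4$. The parents of the inclusion-maximal dead intervals are not dead and cover at most $N/2$ points. The inclusion-maximal ones among these parents, together with the uncovered singletons, partition $[N]$ into intervals that are not dead. Choosing a copy of each outside $T$ gives a maximal independent set of size at least $N/2\ge n/8$ that misses $T$.\qed

\section{A general framework}\label{sec:frame}
\subsection{Flexible pairs}
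A \emph{scale sequence} of length $K$ is a sequence $\s=(m_k,D_k)_{k\in[K]}$ with $1\le m_1\le D_1\le m_2\le\dots\le m_K\le D_K$. Given nonempty sets $J_1<\dots<J_L$ in $[K]$, the corresponding \emph{coarsening} of $\s$ is the scale sequence $(m_{\min J_a},D_{\max J_a})_{a\in[L]}$.

\begin{defn}
Let $U,V\subseteq V(G)$, not necessarily disjoint. An \emph{$(\eps,\s)$-obstacle} consists of a set $T_0\subseteq V(G)$ with $|T_0|\le\eps n$ and sets $M_k\subseteq V\times U$ with $|M_k|\le\eps m_kn$ for $k\in[K]$. A set $A\subseteq V$ \emph{evades} it if there are maps $\phi_1,\dots,\phi_K:A\to U\setminus T_0$ such that, for all $x\in A$ and $k\in[K]$,
\[
\phi_k(x)\in N(x),\qquad(x,\phi_k(x))\notin M_k,\qquad|N(\phi_k(x))\cap A|\le D_k.
\]
The obstacle is \emph{blocking} if no set of size at least $\eps n$ evades it. The pair $(U,V)$ is \emph{$(\eps,\s)$-flexible} if it has no blocking $(\eps,\s)$-obstacle.
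\end{defn}

Our first lemma turns a blocking obstacle into a hitting set. It combines random sampling with the container argument of Kleitman and Winston~\cite{KW}. Alon~\cite{Alon} used such a combination for regular graphs.

\begin{lemma}\label{lem:hit}
For all $\eps$ and $K$ there is $m_0$ such that the following holds. Let $\s$ be a scale sequence of length $K$ with $m_1\ge m_0$, $D_K\le n$, and $D_k\ge m_k\log^2m_k$ for all $k$. If $(U,V)$ is not $(\eps,\s)$-flexible, then there is a set $T$ with $|T|\le2\eps n$ such that every maximal independent set $I$ with $|I\cap V|\ge2\eps n$ has more than $n/D_K$ vertices outside $U\setminus T$.
\end{lemma}

\begin{proof}
Fix a blocking obstacle $(T_0,M_1,\dots,M_K)$. For $R\subseteq V(G)$, put $C(R)=V\setminus(R\cup N(R))$. Let $Z_k(R)$ be the set of $x\in C(R)$ that have no neighbor $u\in U\setminus T_0$ with $(x,u)\notin M_k$ and $|N(u)\cap C(R)|\le D_k$.

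For each $k$, let $S_k$ be an $\frac{\eps}{4Km_k}$-random subset of $V$, and put
\[
T_k=S_k\cup\{u:(x,u)\in M_k\text{ for some }x\in S_k\}.
\]
Then $\E|T_k|\le\eps n/(2K)$, so $|T_k|\le\eps n/K$ with probability at least $1/2$. Consider also the property
\begin{equation}\label{eq:net}
S_k\cap Z_k(R)\ne\emptyset\quad\text{whenever }|R|\le2n/D_k\text{ and }|Z_k(R)|\ge\eps n/(2K).
\end{equation}
There are at most $(eD_k/2)^{2n/D_k}$ such sets $R$, so \eqref{eq:net} fails with probability at most
\[
\exp\left(-\frac n{D_k}\left(\frac{\eps^2D_k}{8K^2m_k}-2\ln\frac{eD_k}2\right)\right).
\]
With $\rho=D_k/m_k\ge\log^2m_k$ we have $\log D_k\le\sqrt\rho+\log\rho$. Hence this probability is less than $1/2$ if $m_0$ is large. Fix sets $S_k$ with both properties, and let $T=T_0\cup T_1\cup\dots\cup T_K$. Then $|T|\le2\eps n$.

Suppose that $I$ is a maximal independent set with $|I\cap V|\ge2\eps n$, and that $R_0=I\setminus(U\setminus T)$ has size at most $n/D_K$. For each $k$, start from $R=R_0$, and as long as some vertex of $I$ has more than $D_k$ neighbors in $C(R)$, add it to $R$. Each step removes more than $D_k$ vertices from $C(R)$. So we stop at a set $R_k\subseteq I$ with $|R_k|\le2n/D_k$.

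Let $x\in S_k\cap C(R_k)$. Since $x\in T$ and $I\cap T\subseteq R_k$, we have $x\notin I$. By maximality, $x$ has a neighbor $u\in I$. As $x\notin N(R_k)$, we have $u\notin R_k$, and hence $u\in U\setminus T$. In particular $u\notin T_0$ and $(x,u)\notin M_k$. Also $u$ has at most $D_k$ neighbors in $C(R_k)$. Thus $x\notin Z_k(R_k)$. It follows from \eqref{eq:net} that $|Z_k(R_k)|<\eps n/(2K)$.

Now let $A=(I\cap V)\setminus\bigcup_k(R_k\cup Z_k(R_k))$. For large $m_0$ we have $|A|\ge2\eps n-2Kn/D_1-\eps n/2\ge\eps n$. Since $I$ is independent, $A\subseteq C(R_k)\setminus Z_k(R_k)$ for all $k$. So $A$ evades the obstacle, a contradiction.
\end{proof}

\subsection{Using the same vertices on all scales}
We need an averaging lemma. It is in the spirit of the use of Ramsey theory for the Banach--Saks property by Erd\H{o}s and Magidor~\cite{EM}.

\begin{lemma}\label{lem:ramsey}
For all $q\in\mathbb N$ and $C,\eta>0$ there is $K$ with the following property. Let $f$ map the $q$-subsets of $[K]$ to vectors of norm at most $C$ in a Euclidean space of any dimension. Then there are nonempty sets $P_1<\dots<P_{2q}$ in $[K]$ such that
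\[
\|\bar f^{\,b}-\bar f^{\,0}\|\le\eta\quad\text{for }0\le b\le q,
\]
where $\bar f^{\,b}$ is the average of $f$ over the sets with one element in each of $P_{b+1},\dots,P_{b+q}$.
\end{lemma}

\begin{proof}
Put $\delta=\eta^2/(2q^4)$ and $s=\lceil4C^2/\delta\rceil$. Color each set $R=\{k_1<\dots<k_{q+1}\}\subseteq[K]$ by the list of integers
\[
\left\lfloor\|f(R\setminus\{k_i\})-f(R\setminus\{k_{i+1}\})\|^2/\delta\right\rfloor,\qquad i\in[q].
\]
There are at most $(s+1)^q$ colors. For large $K$, Ramsey's theorem gives a set of size $2qs$ whose $(q+1)$-subsets all have the same color. Split it into $P_1<\dots<P_{2q}$, each of size $s$.

We pass from $\bar f^{\,b}$ to $\bar f^{\,b+1}$ in $q$ moves: for $i=q,q-1,\dots,1$ in turn, change the range of the $i$-th element from $P=P_{b+i}$ to $P'=P_{b+i+1}$. Consider one move and fix the other $q-1$ elements. Each of them lies below $P$ or above $P'$, and $f$ becomes a function $g$ on $P\cup P'$. By the coloring, there is $\Delta\le4C^2$ such that $\Delta\le\|g(z)-g(w)\|^2\le\Delta+\delta$ for all distinct $z,w\in P\cup P'$. For independent uniform $z,z'\in P$ and $w,w'\in P'$,
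\begin{align*}
\|\E g(z)-\E g(w)\|^2&=\E\|g(z)-g(w)\|^2-\tfrac12\E\|g(z)-g(z')\|^2-\tfrac12\E\|g(w)-g(w')\|^2\\
&\le\Delta+\delta-(1-1/s)\Delta\le2\delta.
\end{align*}
Averaging over the other elements, each move changes the average by at most $\sqrt{2\delta}=\eta/q^2$. There are at most $q^2$ moves in total.
\end{proof}

The next theorem is the heart of the paper. The essential point is that the bound in (iii) does not depend on $L$.

\begin{theorem}\label{thm:system}
For all $\eps$ and $L$ there is $K$ such that the following holds. Let $(U,V)$ be $(\eps,\s)$-flexible, where $\s$ has length $K$. Then there are a coarsening $(m'_a,D'_a)_{a\in[L]}$ of $\s$ and a random tuple $(A,\psi_1,\dots,\psi_L)$, with $A\subseteq V$ and $\psi_a:A\to U$, that have the following properties.
\begin{enumerate}[\textup{(\roman*)}]
\item In every outcome, $|A|\ge\eps n$, and each $\psi_a(x)$ is a neighbor of $x$ with at most $D'_a$ neighbors in $A$.
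\item For all $a,x,u$, the probability $p_a(x,u)=\mathbb P[x\in A\text{ and }\psi_a(x)=u]$ is at most $2/(\eps m'_a)$.
\item $\sum_u\max_{a\in[L]}\sum_xp_a(x,u)\le2n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $q=5L^2$, $C=2q^{3/2}/\eps$ and $\eta=1/(4L)$, and take $K$ from Lemma~\ref{lem:ramsey}. Fix an integer $N\ge\max\{n,m_K\}$.

For each $q$-set $Q\subseteq[K]$ we build a list of $N$ tuples $(A,\phi_1,\dots,\phi_K)$, one at a time. The \emph{$k$-weight} of a pair $(x,u)$ is $1/N$ times the number of tuples chosen so far with $x\in A$ and $\phi_k(x)=u$. The \emph{$k$-load} of $u$ is the sum of these weights over $x$. For each $k$ the total weight is at most $n$. Let $M_k$ be the set of pairs of $k$-weight at least $1/(\eps m_k)$, and let $T_0$ be the set of vertices whose $k$-load is at least $q/\eps$ for some $k\in Q$. These sets form an $(\eps,\s)$-obstacle. As the next tuple, take a set of size at least $\eps n$ that evades it, together with its maps.

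One step adds at most $1/N$ to a weight and at most $1$ to a load. So at the end every $k$-weight is at most $2/(\eps m_k)$, and for $k\in Q$ every $k$-load is at most $2q/\eps$.

Let $f_i(Q)\in\mathbb R^{V(G)}$ be the vector of final $k$-loads, where $k$ is the $i$-th smallest element of $Q$, and put $f(Q)=(f_1(Q),\dots,f_q(Q))$. We use the norms
\[
\|f\|^2=\frac1n\sum_{i,u}f_i(u)^2,\qquad\|f_i\|_1=\frac1n\sum_u|f_i(u)|,
\]
which satisfy $\|f_i\|_1\le\|f\|$. We have $\|f(Q)\|\le C$ and $\|f_i(Q)\|_1\le1$. Let $P_1,\dots,P_{2q}$ be given by Lemma~\ref{lem:ramsey}, and take the coarsening defined by $J_a=P_{q-L+a}$ for $a\in[L]$.

Choose $b\in\{0,\dots,q-L\}$ uniformly. Form $Q$ by choosing independent uniform elements of $P_{b+1},\dots,P_{b+q}$, and then choose a uniform tuple from the list of $Q$. The set $Q$ has exactly one element $k$ in $J_a$, and we put $\psi_a=\phi_k$. Properties (i) and (ii) follow from the construction.

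Let $\lambda_a(u)=\sum_xp_a(x,u)$. The element of $Q$ in $J_a$ is its $(q-L+a-b)$-th smallest, so
\[
\lambda_a=\frac1{q-L+1}\sum_{b=0}^{q-L}\bar f^{\,b}_{q-L+a-b},
\qquad\text{and hence}\qquad
\Big\|\lambda_a-\frac1{q-L+1}\sum_{i=a}^{q-L+a}\bar f^{\,0}_i\Big\|_1\le\eta.
\]
For two values of $a$, the last sums differ in at most $2L$ terms. Therefore $\|\lambda_a-\lambda_1\|_1\le2\eta+2L/(q-L+1)\le1/L$. This gives $\|\max_a\lambda_a\|_1\le\|\lambda_1\|_1+\sum_a\|\lambda_a-\lambda_1\|_1\le2$, which is (iii).
\end{proof}

\begin{cor}\label{cor:branch}
For all $\eps$ and $r\ge2$ there are $K$ and $\theta>0$ such that the following holds. Let $(U,V)$ be $(\eps,\s)$-flexible, where $\s$ has length $K$. Then there are $k<K$, sets $A_1,\dots,A_r\subseteq V$, a set $X\subseteq\bigcap_jA_j$ with $|X|\ge\theta n$, and vertices $u_j(x)\in U\cap N(x)$ for $x\in X$ and $j\in[r]$, such that
\[
|N(u_j(x))\cap A_j|\le D_k\quad\text{and}\quad|N(u_j(x))\cap B_j|\ge\theta m_{k+1},\qquad\text{where }B_j=\bigcap_{i\ne j}A_i.
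\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:system} with $L=\lceil6r\eps^{-r}\rceil$, and put $\theta=\eps/(2L)$. For $B\subseteq V$, let $g_a(u,B)=\sum_{x\in B}p_a(x,u)$. Call $u$ \emph{$(a,B)$-rich} if $g_b(u,B)\ge1/L$ for some $b>a$. By (ii), such a vertex has at least $\theta m'_{a+1}$ neighbors in $B$.

Fix $u$ and $B$. Among the indices $a$ for which $u$ is not $(a,B)$-rich, at most one has $g_a(u,B)\ge1/L$. By (iii), every $B$ therefore satisfies
\begin{equation}\label{eq:poor}
\sum_{a=1}^L\ \sum_{u\text{ not $(a,B)$-rich}}g_a(u,B)\le\sum_u\Big(1+\max_ag_a(u,B)\Big)\le3n.
\end{equation}

Take $r$ independent samples $(A_j,\psi^j_1,\dots,\psi^j_L)$. Given $B_j$, the inner sum in \eqref{eq:poor} with $B=B_j$ is the expected number of $x\in A_j\cap B_j$ for which $\psi^j_a(x)$ is not $(a,B_j)$-rich. Hence there is an index $a$ for which the expected number of $x\in\bigcap_iA_i$ that fail in this way for some $j$ is at most $3rn/L\le\eps^rn/2$. By convexity,
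\[
\E\Big|\bigcap_iA_i\Big|=\sum_x\mathbb P[x\in A]^r\ge\eps^rn.
\]
So in some outcome at least $\eps^rn/2\ge\theta n$ vertices of $\bigcap_iA_i$ fail for no $j$. In particular $a<L$. Let $X$ be the set of these vertices, and put $u_j(x)=\psi^j_a(x)$ and $k=\max J_a$, where $J_1<\dots<J_L$ define the coarsening.
\end{proof}

We will use twice that the sets $X,B_1\setminus A_1,\dots,B_r\setminus A_r$ are pairwise disjoint, and that all of them except $B_j\setminus A_j$ lie in $A_j$.

\subsection{Graphs without crossings: Proof of Theorem~\ref{thm:crossing}}
Fix $\eps\le c/2$, take $K$ and $\theta$ from Corollary~\ref{cor:branch}, and let $n$ be large. Put $U=V=V(G)$ and
\[
\gamma_k=(2r)^{-k},\qquad m_k=n^{1-\gamma_k},\qquad D_k=m_k\log^2n.
\]
If $(U,V)$ is not $(\eps,\s)$-flexible, then $\tau_c(G)\le2\eps n$ by Lemma~\ref{lem:hit}. Otherwise we apply Corollary~\ref{cor:branch} and find an $r$-crossing.

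Choose $y_1,\dots,y_r\in V(G)$ independently and uniformly. Say that $x\in X$ \emph{fits} if, for each $j$, the vertex $y_j$ lies in $B_j\setminus A_j$, is adjacent to $u_j(x)$, and is not adjacent to $u_i(x)$ for any $i\ne j$. For given $x$, there are at least $\theta m_{k+1}-rD_k\ge\theta m_{k+1}/2$ suitable values of each $y_j$. So for some choice of $y_1,\dots,y_r$, the set $X'$ of fitting vertices satisfies
\[
|X'|\ge\theta n\left(\frac{\theta m_{k+1}}{2n}\right)^r=\theta\left(\frac\theta2\right)^rn^{1-\gamma_k/2}\ge r(2rD_k+1).
\]
Join distinct $x,x'\in X'$ if, for some $j$, we have $x'\in N(u_j(x))$ or $x\in N(u_j(x'))$. This auxiliary graph has average degree at most $2rD_k$, so by Tur\'an's theorem it has an independent set $\{x_1,\dots,x_r\}$. The vertices $u_j(x_i)$ show that $x_1,\dots,x_r,y_1,\dots,y_r$ form an $r$-crossing.\qed

\section{Forbidden induced minors and forests}\label{sec:main}
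\subsection{Reduction to bipartite graphs}
From now on the scales will not depend on $n$. Call a scale sequence \emph{fast} if $m_{k+1}\ge D_k^2$ for all $k<K$. Subsequences and coarsenings of fast sequences are fast.

Call a class $\mathcal G$ of graphs \emph{$t$-rigid} if for every $\eps$ there are $K$ and $m_0$ with the following property. Whenever $G\in\mathcal G$, the set $V$ is independent, $U$ is a union of $t$ independent sets, and $\s$ is a fast sequence of length $K$ with $m_1\ge m_0$, the pair $(U,V)$ is not $(\eps,\s)$-flexible.

\begin{lemma}\label{lem:colors}
A $1$-rigid class is $t$-rigid for every $t$.
\end{lemma}

\begin{proof}
We use induction on $t$. Let $K_1$ be the length given by $1$-rigidity for $\eps/2$, and let $K_2$ be the length given by $(t-1)$-rigidity for $\eps'=\eps/(2K_1)$. Let $\s$ be fast of length $K_1K_2$, with $m_1$ large enough for both. Split $[K_1K_2]$ into intervals $J_1<\dots<J_{K_1}$ of length $K_2$. Write $U=U_1\cup U_2$, where $U_1$ is independent and $U_2$ is a union of $t-1$ independent sets.

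The pair $(U_1,V)$ has a blocking obstacle $(T',(M'_i)_{i\in[K_1]})$ for $\eps/2$ and the coarsening defined by the $J_i$. For each $i$, the pair $(U_2,V)$ has a blocking obstacle $(T''_i,(M''_k)_{k\in J_i})$ for $\eps'$ and the subsequence indexed by $J_i$. Put $T_0=T'\cup\bigcup_iT''_i$, and $M_k=M'_i\cup M''_k$ for $k\in J_i$. This is an $(\eps,\s)$-obstacle for $(U,V)$.

Suppose that $A$ evades it by means of maps $\phi_k$. Let $A_i$ be the set of $x\in A$ with $\phi_k(x)\in U_2$ for all $k\in J_i$. Then $A_i$ evades the $i$-th obstacle for $(U_2,V)$, so $|A_i|<\eps'n$. Every $x\in A\setminus\bigcup_iA_i$ has, for each $i$, an index $k\in J_i$ with $\phi_k(x)\in U_1$. So $A\setminus\bigcup_iA_i$ evades the obstacle for $(U_1,V)$ and has size less than $\eps n/2$. Hence $|A|<\eps n$, and our obstacle is blocking.
\end{proof}

The next proof discards a range of scales chosen by the pigeonhole principle. Cheng and Xu~\cite{CX} used a similar step for degrees.

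\begin{lemma}\label{lem:reduce}
Let $\mathcal G$ be $1$-rigid. For every $\eps$ there are $\sigma>0$ and $n_0$ such that every $G\in\mathcal G$ on $n\ge n_0$ vertices satisfies the conclusion of Theorem~\ref{thm:minor}.
\end{lemma}

\begin{proof}
For each $t$, put $\eps_t=\eps/(4t)$. By Lemma~\ref{lem:colors}, $\mathcal G$ is $t$-rigid. Fix a sequence $\s_t$ with $D_k=m_k^2$ and $m_{k+1}=D_k^2$, whose length is given by $t$-rigidity for $\eps_t$, and whose first term is large enough both for $t$-rigidity and for Lemma~\ref{lem:hit}. Let $D(t)$ be its last term. Put $t_0=\lceil2/\eps\rceil$ and $t_{i+1}=t_i+\lceil2D(t_i)\rceil$. Let $n_0=t_{t_0}$ and $\sigma=1/n_0$.

Let $V_1,V_2,\dots$ be such that $V_j$ is a maximum independent set of $G-\bigcup_{i<j}V_i$; eventually these sets are empty. Their sizes do not increase, so
\begin{equation}\label{eq:greedy}
\alpha\big(G-(V_1\cup\dots\cup V_j)\big)\le n/j\quad\text{for all }j.
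\end{equation}
For some $0\le i<t_0$, the set $W=\bigcup_{t_i<j\le t_{i+1}}V_j$ has size at most $n/t_0\le\eps n/2$. Put $t=t_i$ and $U=V_1\cup\dots\cup V_t$. For each $j\le t$, the pair $(U,V_j)$ is not $(\eps_t,\s_t)$-flexible, so Lemma~\ref{lem:hit} gives a set $T^j$ of size at most $2\eps_tn$. Let $T=W\cup T^1\cup\dots\cup T^t$. Then $|T|\le\eps n$.

Let $I$ be a maximal independent set with $|I|\ge\eps n$. By \eqref{eq:greedy} we have $|I\cap U|\ge\eps n/2$, so $|I\cap V_j|\ge2\eps_tn$ for some $j\le t$. Thus $I$ has more than $n/D(t)$ vertices outside $U\setminus T^j$. By \eqref{eq:greedy} again, at most $n/t_{i+1}\le n/(2D(t))$ of them lie outside $U\cup W$. The rest lie in $T^j\cup W$. Therefore $|I\cap T|\ge n/(2D(t))\ge\sigma n$.
\end{proof}

It remains to show that the classes in Theorems~\ref{thm:minor} and~\ref{thm:forest} are $1$-rigid. In both proofs, $U$ and $V$ are independent sets, and we suppose that $(U,V)$ is $(\eps,\s)$-flexible for a fast sequence $\s$. The length of $\s$ is the one required by the result of Section~\ref{sec:frame} that we apply, and $m_1$ is large in terms of $\eps$ and the forbidden graph. We then find the forbidden structure in the bipartite graph $G[U\cup V]$. Note that a vertex with a neighbor in $V$ lies outside $V$.

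\subsection{Induced minors: Proof of Theorem~\ref{thm:minor}}
By a theorem of Mader~\cite{Mader}, there is an integer $r\ge2$ such that every graph of average degree at least $r$ contains $H$ as a minor. Apply Corollary~\ref{cor:branch} with this $r$, and write $D=D_k$. Since $m_{k+1}\ge D^2$ and $D$ is large, each $u_j(x)$ has at least $\theta D^2/2$ neighbors in $B_j\setminus A_j$.

Put $p=1/(4rD)$. Let $X_0$ be a $p$-random subset of $X$, and let $Y_j$ be a $(\theta p/8)$-random subset of $B_j\setminus A_j$, all chosen independently. Put $Y=Y_1\cup\dots\cup Y_r$. Let $X_1$ be the set of $x\in X_0$ such that, for every $j$,
\begin{equation}\label{eq:clean}
N(u_j(x))\cap Y_j\ne\emptyset\quad\text{and}\quad N(u_j(x))\cap(X_0\cup Y)\subseteq\{x\}\cup Y_j.
\end{equation}
Given that $x\in X_0$, the first condition fails for some $j$ with probability at most $r\exp(-\theta^2D/(64r))\le1/4$. Only the at most $D$ neighbors of $u_j(x)$ in $A_j$ can violate the second, so it fails for some $j$ with probability at most $rDp=1/4$. Hence
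\[
\E\big[|X_1|-2|Y|\big]\ge\theta pn/2-\theta pn/4>0.
\]
Fix an outcome with $|X_1|>2|Y|$. By \eqref{eq:clean}, the vertices $u_j(x)$ with $x\in X_1$ and $j\in[r]$ are all distinct. Let $W\subseteq U$ be the set of these vertices.

Start from $W_0=\emptyset$. As long as some vertex of $W\setminus W_0$ has neighbors in two different components of $G[Y\cup W_0]$, add it to $W_0$. Each step lowers the number of components. So at the end $|W_0|\le|Y|$, and there are at most $|Y|$ components. By \eqref{eq:clean} and the independence of $U$ and $V$, each component meets only one of the sets $Y_j$.

Let $X_2$ be the set of $x\in X_1$ for which no $u_j(x)$ lies in $W_0$. Then $|X_2|>|Y|$. For $x\in X_2$, each $u_j(x)$ has neighbors in exactly one component $C_j(x)$, and $C_1(x),\dots,C_r(x)$ are distinct. Let $\Gamma$ be the bipartite graph between $X_2$ and the set of components in which $x$ is joined to $C_1(x),\dots,C_r(x)$. It has $r|X_2|$ edges and fewer than $2|X_2|$ vertices, so it contains $H$ as a minor.

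Take the subgraph of $G$ induced by
\[
X_2\cup\{u_j(x):x\in X_2,\ j\in[r]\}\cup Y\cup W_0,
\]
and contract each component of $G[Y\cup W_0]$ to a vertex. By \eqref{eq:clean} and the independence of $U$ and $V$, the result is exactly the $1$-subdivision of $\Gamma$.

This subdivision contains $H$ as an induced minor. Indeed, take a minor model of $H$ in $\Gamma$. Keep its branch sets, the vertices subdividing edges inside branch sets, and, for each edge of $H$, one subdividing vertex between the two corresponding branch sets. Deleting everything else and contracting gives $H$.

This contradiction shows that the class is $1$-rigid, and Lemma~\ref{lem:reduce} completes the proof.\qed

\subsection{Forests: Proof of Theorem~\ref{thm:forest}}
By adding vertices, we may assume that $F$ is a rooted tree whose leaves all have depth $2d$, for some $d\ge2$. Call its nodes \emph{even} or \emph{odd} according to their depth. Let $s=|V(F)|$, and identify the odd nodes with $[r]$. Put $\ell_0=0$, and choose powers of two $\ell_1<\dots<\ell_d$ in turn so that
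\begin{equation}\label{eq:ell}
\sum_{i=1}^d r^i(\ell_1\cdots\ell_{i-1})^2\,\frac{3(\ell_{i-1}+3)}{\ell_i}<\Big(\frac\eps2\Big)^r.
\end{equation}
Apply Theorem~\ref{thm:system} with $L=2\ell_d$. We drop the primes from the coarsening, which is fast, and write an outcome as $\omega=(A^\omega,\psi^\omega_1,\dots,\psi^\omega_L)$. Put $\lambda(u)=1+\max_a\sum_xp_a(x,u)$, so that $\sum_u\lambda(u)\le3n$.

For each $\omega$ and $a$, at most $D_an$ pairs $x,y\in A^\omega$ satisfy $x\in N(\psi^\omega_a(y))$. So, after deleting at most $\eps n/2$ vertices from each $A^\omega$, we may assume that
\begin{equation}\label{eq:indeg}
|\{y\in A^\omega:x\in N(\psi^\omega_a(y))\}|\le2LD_a/\eps\quad\text{for all }x\in A^\omega\text{ and }a\in[L].
\end{equation}
Now $|A^\omega|\ge\eps n/2$, and the numbers $p_a(x,u)$ have not increased.

A \emph{state} is a pair $(x,\bo)$, where $\bo=(\omega_1,\dots,\omega_r)$ is a list of outcomes and $x\in\bigcap_jA^{\omega_j}$. We measure sets of states by taking $x$ uniform in $V(G)$ and the $\omega_j$ independent. By convexity, the set of all states has measure at least $(\eps/2)^r$. Write $\bo[j\to\omega']$ for $\bo$ with its $j$-th entry replaced by $\omega'$.

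For a fixed $a\in[\ell_d]$, we define \emph{$i$-good} states by downward induction on $i$. All states are $d$-good. A state $(x,\bo)$ is $(i-1)$-good if the following holds for each $j\in[r]$.
\begin{itemize}
\item[$(*)$] For some $b$ with $a+\ell_{i-1}<b\le a+\ell_i$, at least $\eps m_b/L$ vertices $y$ admit an outcome $\omega'$ such that $(y,\bo[j\to\omega'])$ is an $i$-good state and $\psi^{\omega'}_b(y)=\psi^{\omega_j}_a(x)$.
\end{itemize}

\begin{claim}
For some $a\in[\ell_d]$ there is a $0$-good state.
\end{claim}

\begin{poc}
Let $\beta_i$ be the measure of the states that are not $i$-good, averaged over $a\in[\ell_d]$. Then $\beta_d=0$. We show that
\begin{equation}\label{eq:rec}
\beta_{i-1}\le r\left(\frac{3(\ell_{i-1}+3)}{\ell_i}+\ell_i^2\beta_i\right).
\end{equation}
Together with \eqref{eq:ell}, this gives $\beta_0<(\eps/2)^r$, which proves the claim.

Fix $j$ and the entries of $\bo$ other than $\omega_j$. Put $B=\bigcap_{j'\ne j}A^{\omega_{j'}}$ and $g_b(u)=\sum_{y\in B}p_b(y,u)\le\lambda(u)$. Thus $g_b(u)$ is the expected number, over $\omega'$, of states $(y,\bo[j\to\omega'])$ with $\psi_b^{\omega'}(y)=u$. It does not depend on $a$. Let $e_b(u)$ be the expected number of these states that are not $i$-good.

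By Theorem~\ref{thm:system}(ii), if $g_b(u)-e_b(u)\ge1/\ell_i$, then at least $\eps m_b/(2\ell_i)\ge\eps m_b/L$ vertices $y$ occur in an $i$-good state of this kind. So if $(*)$ fails, then $u=\psi_a^{\omega_j}(x)$ is of one of two types:
\begin{enumerate}[(1)]
\item $g_b(u)<2\lambda(u)/\ell_i$ for all $b$ with $a+\ell_{i-1}<b\le a+\ell_i$;
\item $e_b(u)>\lambda(u)/\ell_i$ for some such $b$.
\end{enumerate}
Conditionally on the fixed entries, the states with $\psi_a^{\omega_j}(x)=u$ have measure $g_a(u)/n\le\lambda(u)/n$.

The vertices of type (2) contribute at most $\frac{\ell_i}n\sum_b\sum_ue_b(u)$, where $b$ takes at most $\ell_i$ values. On averaging over the fixed entries and over $a$, this is at most $\ell_i^2\beta_i$.

For type (1), fix $u$. Let $P$ be the set of $a\in[\ell_d]$ for which $u$ is of type (1) and $g_a(u)\ge2\lambda(u)/\ell_i$. Two elements of $P$ at distance at most $\ell_i$ must be at distance at most $\ell_{i-1}$. Since $\ell_i$ divides $\ell_d$, the density of $P$ in $[\ell_d]$ is at most $(\ell_{i-1}+1)/\ell_i$. Treating $a\in P$ and $a\notin P$ separately, we see that the average contribution of $u$ is at most $\frac{\lambda(u)}n\cdot\frac{\ell_{i-1}+3}{\ell_i}$. Summing over $u$ and $j$ proves \eqref{eq:rec}.
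\end{poc}

Fix such an $a$ and a $0$-good state $(x_0,\bo^0)$. We embed $F$, treating the even nodes in order of depth. An even node $z$ of depth $2i$ will receive an $i$-good state $(x_z,\bo^z)$, and the root receives $(x_0,\bo^0)$. As soon as $z$ is treated, we map it to $x_z$ and map each child $j$ of $z$ to $u_j=\psi_a^{\omega^0_j}(x_z)$. We maintain the following invariant.
\begin{quote}
If $j$ is not an ancestor of $z$, then $\omega^z_j=\omega^0_j$. If $j$ is an ancestor of $z$, then $u_j$ is in the image of $\psi_{b'}^{\omega^z_j}$ for some $b'\le a+\ell_i$.
\end{quote}

Suppose that $z$ has depth $2i\ge2$, parent $j$ and grandparent $z'$. Apply $(*)$ to the state of $z'$ and the index $j$. This gives $b>a+\ell_{i-1}$ and at least $\eps m_b/L$ candidates $y$, all adjacent to $u_j$. We discard three kinds of candidates.
\begin{itemize}
\item Those already used as images. There are at most $s$ of them.
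\item Those adjacent to a vertex $u_{j'}$ with $j'\ne j$ that is already placed. All candidates lie in $A^{\omega^{z'}_{j'}}$. By the invariant and Theorem~\ref{thm:system}(i), $u_{j'}$ has at most $D_{b-1}$ neighbors in this set. So at most $sD_{b-1}$ candidates are lost.
\item Those $y$ for which $\psi_a^{\omega^0_{j''}}(y)$ is adjacent to $x_{z''}$, for some child $j''$ of $z$ and some even node $z''$ treated earlier. By the invariant, both $y$ and $x_{z''}$ lie in $A^{\omega^0_{j''}}$. So by \eqref{eq:indeg}, at most $2s^2LD_{b-1}/\eps$ candidates are lost.
\end{itemize}
Since $m_b\ge D_{b-1}^2$ and $D_{b-1}$ is large, some candidate $y$ remains, with an outcome $\omega'$ as in $(*)$. Give $z$ the state $(y,\bo^{z'}[j\to\omega'])$. The invariant is preserved.

At the end, the vertices $x_z\in V$ are distinct, and $x_zu_j$ is an edge of $G$ exactly when $zj$ is an edge of $F$. Every odd node has a child, so the vertices $u_j\in U$ have distinct neighborhoods and are therefore distinct. As $U$ and $V$ are independent, we have found an induced copy of $F$. Hence the class is $1$-rigid, and Lemma~\ref{lem:reduce} completes the proof.\qed

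\section{Concluding remarks}\label{sec:end}
\subsection{Quantitative bounds}
Because Ramsey's theorem is applied repeatedly, our proofs give very weak rates in Theorems~\ref{thm:minor} and~\ref{thm:forest}. By Proposition~\ref{prop:lower}, the best bound one could hope for is $\tau_c(G)=O(n/\log n)$. We do not know whether it holds for string graphs. That example gives no comparable lower bound on $h(G)$, so a power saving for $h(G)$ in string graphs is not excluded.

\subsection{Some open problems}
Our results do not settle the conjecture of~\cite{CHRX} for all graphs of bounded VC-dimension, of which Theorems~\ref{thm:crossing} and~\ref{thm:LS} are special cases. Nor do they settle the conjecture that $h(G)$ is bounded by a polynomial in the clique number for string graphs~\cite[Conjecture 3(2)]{CHRX}.

It would also be interesting to extend Theorem~\ref{thm:minor} to graphs with no induced subdivision of $H$. Our proof needs contractions because it gives no upper bound on the number of neighbors of $u_j(x)$ in $B_j$.

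\end{document}
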